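\documentclass[aps,pra,twocolumn,amsmath,amssymb,floatfix]{revtex4-2}

\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Exact Synthesis of Non-Hermitian Cavity Dynamics with Inverse-Scattering Floquet Engineering}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Existing analytical schemes for engineering an arbitrary cavity Hamiltonian with a position-dependent drive, including the stochastic scheme of Guo and Jing for non-Hermitian targets, rely on the rotating wave approximation or on perturbative corrections to it. Here we solve the design problem exactly. A linear integral equation with an explicit kernel yields a real, bounded potential whose evolution over one cavity period equals any prescribed unitary on finitely many Fock states. Below an explicit coupling threshold, the same formula yields a complex potential with any prescribed non-Hermitian Floquet Hamiltonian on these states. With the real potential, the evolution under a $d$-level non-Hermitian Hamiltonian of any strength, over any time, is realized without error in one period, using $2d-1$ Fock levels and one final binary measurement. Neither noise nor jump monitoring is required, and the success probability is the largest that quantum mechanics allows. For the dissipative-coupling model started from the vacuum, it exceeds $1/2$ at all times, whereas that of the stochastic scheme decays exponentially.
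\end{abstract}

\maketitle

\section{Introduction}

Non-Hermitian (NH) Hamiltonians describe parity-time symmetry breaking, exceptional points and other effects that are absent from closed systems~\cite{bender,ashida}. They also generate the non-unitary gates of measurement-assisted quantum circuits~\cite{terashima}. Such dynamics can be obtained by dilation with an ancilla~\cite{gunther,wu}, by Zeno measurements of auxiliary levels~\cite{wauters}, by quantum signal processing~\cite{courtney} or, for expectation values, by error mitigation~\cite{kuji}. These methods presuppose sufficient unitary control. For a cavity in which only a potential $V(x,t)$ can be modulated, finding that control is the main difficulty.

Guo and Peano obtained the potential for an arbitrary Hermitian target from a noncommutative Fourier transformation (NcFT), within the rotating wave approximation (RWA)~\cite{guopeano}. Xu and Guo cancelled the higher Floquet-Magnus terms order by order~\cite{xuguo}. Huang, Du and Guo used the leading-order drive to perform gates in one period, reporting state infidelities of about $10^{-2}$, or $10^{-5}$ after numerical optimization~\cite{huang}. Exact results are available in other settings, such as controllability theorems for finite-dimensional projections of a state~\cite{caponigro} and pulse sequences that use an auxiliary qubit~\cite{liu}. They do not provide a potential for a given gate.

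Guo and Jing recently extended the NcFT method to NH targets by \textit{stochastic Floquet engineering} (SFE)~\cite{guojing}. A second potential with a white-noise amplitude produces a Lindblad term, and the target evolution is recovered on the trajectories without quantum jumps. This scheme has three limitations. It holds only in the RWA, so the drive must be weak and errors accumulate over many periods. It needs a separate apparatus that monitors the jumps, since the evolution for each noise realization is unitary. Finally, the constant that makes its loss operator positive lowers the success probability exponentially in time.

In this work, we remove all three limitations for targets on a finite-dimensional subspace of the cavity. The main step is an exact formula for the driving potential, whose linearization is the NcFT. We build on the Zakharov-Shabat dressing method~\cite{zs} and on inverse scattering for the time-dependent Schr\"odinger equation~\cite{manakov,fokas}, which Zhou formulated through triangular factorization of operators~\cite{zhou}. These tools apply because half a period of an oscillator corresponds to the whole history of a free particle~\cite{niederer}. Related Darboux transformations have been used to generate solvable driven oscillators~\cite{zelaya}. Our contribution is the closed-form dressing kernel for a prescribed cavity gate, together with a proof that it gives a bounded drive for every finite-dimensional unitary. Combined with a standard dilation, this makes NH synthesis exact and optimal in success probability.

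\section{Inverse-scattering Floquet engineering}\label{sec-main}

We consider the driven cavity
\begin{equation}\label{eq-H}
H(t)=H_0+V(\hat x,t),\quad H_0=\tfrac12(\hat x^2+\hat p^2-1),
\end{equation}
with $[\hat x,\hat p]=i$, period $T=2\pi$ and propagator $U(t)$. For a cavity frequency $\omega_0$ and a dimensionless Planck constant $\lambda$, the potential becomes $\lambda\omega_0V(x/\sqrt\lambda,\omega_0t)$. The free evolution $R_t=e^{-iH_0t}$ equals the parity $\cP$ at $t=\pi$ and the identity at $t=T$, so the laboratory and rotating frames agree at stroboscopic times. We write $\|\cdot\|$ for the vector or operator norm and $\|\cdot\|_2$ for the Hilbert-Schmidt norm.

The target is
\begin{equation}
H_T=\sum_{j,k=1}^{r}h_{jk}|u_j\rangle\langle u_k|,
\end{equation}
where the $u_j(x)$ are orthonormal Schwartz functions, e.g., Fock, binomial or cat states. We treat two cases, and in each we fix an $r\times r$ matrix $s$ with $s^2=e^{-ihT}$.

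\textit{Case (H): $h$ is Hermitian, of any strength.} Mark the eigenvalues of $e^{-ihT}$ and the point $1$ on the unit circle. Take $s$ to be the square root with $\sqrt1=1$ whose branch cut passes through the widest gap between these points.

\textit{Case (N): $h$ is any complex matrix with $T\|h\|_2\le1/2$.} Take $s=e^{-ihT/2}$.

The drive is constructed in three steps. First, from the row vector $u(x)=(u_1(x),\dots,u_r(x))$ and the matrix $q(x)=\int_{-\infty}^xu^\dagger(y)u(y)dy$, we form
\begin{align}
w(x)&=u(x)\big[1+(s-1)q(x)\big]^{-1},\nonumber\\
\tilde w(y)&=\big[1+q(y)(s^{-1}-1)\big]^{-1}u^\dagger(y),
\end{align}
and define an operator $F$ by the kernel
\begin{equation}\label{eq-F}
F(x,y)=w(x)\big[1-s^{\sgn(x-y)}\big]\tilde w(y).
\end{equation}
Second, we evolve it freely, $F_t=R_tFR_t^\dagger$, and solve the linear Gelfand-Levitan-Marchenko equation
\begin{equation}\label{eq-GLM}
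K_t(x,y)+F_t(x,y)+\int_x^\infty\!K_t(x,z)F_t(z,y)dz=0
\end{equation}
for $y\ge x$. Third, for $0<t<\pi$ we set
\begin{equation}\label{eq-V}
V(x,t)=-\frac{d}{dx}K_t(x,x),\quad V(x,t+\pi)=V(-x,t),
\end{equation}
and continue $V$ with period $T$.

\textit{Main result.--}In both cases the above inverses exist, Eq.~(\ref{eq-GLM}) has a unique square-integrable solution $K_t(x,\cdot)$, and the potential (\ref{eq-V}) gives
\begin{equation}\label{eq-main}
U(T)=e^{-iH_TT}
\end{equation}
exactly, on the entire Hilbert space of the cavity. The potential is real in case (H). The potential and each of its $x$ derivatives are bounded and square integrable in $x$, uniformly in $t$. When the $u_j$ are the lowest $r$ Fock states, each of these bounds is independent of $h$ and at most polynomial in $r$.

The proof is given in Appendix~\ref{app-general}, and its idea is as follows. Let $S$ act as $s$ on the span of the $u_j$ and as the identity on its orthogonal complement. We factorize $S=LM$, with $L$ lower and $M$ upper triangular in the position basis. The upper triangular operator $1+K_t$ turns free solutions into driven ones, so that
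\begin{equation}\label{eq-Ut}
U(t)=(1+K_t)R_t(1+K_0)^{-1},\quad 0\le t\le\pi.
\end{equation}
Half a period reverses the $x$ axis and therefore exchanges upper and lower triangular operators. The kernel (\ref{eq-F}) is chosen such that $1+K_0=M^{-1}$ and $1+K_\pi=\cP L\cP$. Hence $U(\pi)=\cP S$, and the mirrored second half gives $U(T)=S^2$.

Equation~(\ref{eq-main}) involves no truncation of the Fock space, and there is no leakage at the end of the period. For a weak target, Eq.~(\ref{eq-V}) reduces to (see Appendix~\ref{app-rwa})
\begin{equation}\label{eq-ncft}
V=\int\frac{|k|}{2}f_T(k\cos t,k\sin t)e^{ikx}dk+O(\|h\|^2)
\end{equation}
with $f_T(k_x,k_p)=\Tr[H_Te^{-i(k_x\hat x+k_p\hat p)}]$. The first term is the NcFT drive of Refs.~\cite{guopeano,xuguo}. The remainder cancels all the Floquet-Magnus errors at once.

\section{Dilation and postselection}\label{sec-post}

Now let $H_T=H_R-iH_I$, with $H_R$ and $H_I$ Hermitian, be an NH Hamiltonian of any strength on the lowest $d$ Fock states. We denote the projector on these states by $\Pi$. The task is to apply the $d\times d$ matrix $\cU=e^{-iH_T\tau}$, for a given time $\tau\ge0$, to an unknown input $|\psi\rangle$ in this subspace. Any protocol that does so exactly, whatever noise, ancillae or feedback it uses, succeeds with probability at most
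\begin{equation}\label{eq-Popt}
P_{\rm opt}=\|\cU\psi\|^2/\|\cU\|^2.
\end{equation}
This bound is known~\cite{terashima,courtney}, and we recall its proof in Appendix~\ref{app-bound}.

To attain it, we use the Halmos dilation~\cite{halmos}, with higher Fock levels of the same cavity as the additional space. Write the singular value decomposition as $\cU/\|\cU\|=\sum_{j=0}^{d-1}\cos\vartheta_j|l_j\rangle\langle e_j|$, where $\vartheta_0=0$, and define
\begin{align}\label{eq-W}
W={}&\Big(\sum_{j=0}^{d-1}|l_j\rangle\langle e_j|+1-\Pi\Big)\nonumber\\
&\times\exp\Big[\sum_{j=1}^{d-1}\vartheta_j\big(|d-1+j\rangle\langle e_j|-\mathrm{H.c.}\big)\Big].
\end{align}
The exponential rotates each $|e_j\rangle$ by the angle $\vartheta_j$ toward its own empty Fock level. Therefore $W$ is unitary and $\Pi W\Pi=\cU/\|\cU\|$.

Since $W$ acts only on the lowest $r=2d-1$ levels, it equals $e^{-ihT}$ there for some Hermitian matrix $h$. Case (H) then supplies a real potential with $U(T)=W$. After one period we perform the binary measurement $\{\Pi,1-\Pi\}$. The outcome $\Pi$ occurs with probability $P_{\rm opt}$ and leaves exactly the state $\cU|\psi\rangle/\|\cU\psi\|$. The drive is deterministic and independent of the input, and nothing else couples to the cavity before the final measurement.

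\section{Bosonic NH Hamiltonian}

We first apply the main result to SFE itself. In our units, the stochastic Hamiltonian of Ref.~\cite{guojing} is $H_0+V_++\sqrt2\,\xi(t)\sqrt{V_-+c(t)}$, with white noise $\xi(t)$. Its no-jump Hamiltonian is $H_0+V_+-i[V_-+c(t)]$. In case (N), we choose
\begin{equation}
V_+=\mathrm{Re}\,V,\quad V_-=-\mathrm{Im}\,V,\quad c(t)=\sup_x\mathrm{Im}\,V.
\end{equation}
By Eq.~(\ref{eq-main}), the no-jump propagator over $n$ periods is then exactly $e^{-\bar cnT}e^{-iH_TnT}$, where $\bar c$ is the time average of $c(t)$. This eliminates the accumulating non-RWA error reported in Ref.~\cite{guojing}.

The cost of the constant $\bar c$ remains. In the original scheme, $H_I+\bar c$ is the rotating-frame average of the nonnegative operator $V_-+c$. Thus $\bar c\ge\mu$, where $\mu$ is the largest eigenvalue of the $d\times d$ matrix $-H_I$. Even if its RWA errors are disregarded, SFE succeeds with probability
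\begin{equation}\label{eq-PSFE}
P_{\rm SFE}=e^{-2\bar c\tau}\|\cU\psi\|^2\le e^{-2\mu\tau}\|\cU\|^2P_{\rm opt}.
\end{equation}
The factor $e^{-2\mu\tau}\|\cU\|^2$ never exceeds one. It decays exponentially with $\tau$ whenever $H_R$ and $H_I$ have no common eigenvector in the target subspace (see Appendix~\ref{app-bound}).

The real drive of Sec.~\ref{sec-post} avoids this cost, and it can also follow the stroboscopic dynamics. Let $W_n$ be the gate (\ref{eq-W}) for $\tau=nT$, with $W_0=1$. If the $n$th period implements $W_nW_{n-1}^\dagger$, the experiment can be stopped after any number of periods and attains Eq.~(\ref{eq-Popt}) at that time. If one waveform must be repeated in every period, $d+N(d-1)$ levels suffice to reproduce the first $N$ steps exactly. The success probability then lies between $P_{\rm SFE}$ and $P_{\rm opt}$ (see Appendix~\ref{app-bound}).

\textit{Example.--}Consider the benchmark of Ref.~\cite{guojing},
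\begin{equation}\label{eq-ex}
H_T=\beta(\sigma_z-i\Gamma\sigma_x),\quad \beta,\Gamma>0,
\end{equation}
where the Pauli matrices act on $|0\rangle$ and $|1\rangle$. Case (N) applies when $2\pi\beta\sqrt{2+2\Gamma^2}\le1/2$, which includes $\beta=0.01$ with $\Gamma\le1.5$. The real drive works for all parameters, and its gate involves three Fock levels.

Let $E=\beta\sqrt{1-\Gamma^2}$ and $z=\beta\Gamma|\sin(E\tau)/E|$, with $z=\beta\tau$ at the exceptional point $\Gamma=1$. For the vacuum input we find (see Appendix~\ref{app-example})
\begin{align}
P_{\rm opt}&=\frac12\Big[1+\big(z+\sqrt{1+z^2}\big)^{-4}\Big]>\frac12,\label{eq-exopt}\\
P_{\rm SFE}&\le(1+2z^2)e^{-2\beta\Gamma\tau}.\label{eq-exsfe}
\end{align}
More than half of the runs are thus accepted at all times, below, at and above the exceptional point. In contrast, $P_{\rm SFE}$ vanishes exponentially in all three regimes. At $\Gamma=1$ and $\beta\tau=10$, for instance, $P_{\rm SFE}\le201e^{-20}<10^{-6}$. For $\Gamma<1$, every input is accepted with probability at least $[(1-\Gamma)/(1+\Gamma)]^2$, however large $\tau$ is.

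\section{State purifying}

In Ref.~\cite{guojing}, a state $|\psi_T\rangle$ is prepared by damping all orthogonal components, so the projector $|\psi_T\rangle\langle\psi_T|$ is approached only at long times. The gate (\ref{eq-W}) is also defined for singular $\cU$, and we may take $\cU=|\psi_T\rangle\langle\psi_T|$ directly. If $|\psi_T\rangle$ and a mixed input $\rho$ are supported on the lowest $d$ levels, one period and one measurement produce $|\psi_T\rangle$ with unit fidelity and probability $\langle\psi_T|\rho|\psi_T\rangle$.

For a known pure input no measurement is needed, because the Householder protocol of Ref.~\cite{huang} becomes exact. For example, the reflection $1-2|u\rangle\langle u|$ with $|u\rangle=(|0\rangle-\sqrt3|4\rangle)/2$ maps the vacuum to the binomial state $(|0\rangle+\sqrt3|4\rangle)/2$. Here $r=1$ and $s=i$, and the kernel (\ref{eq-F}) is
\begin{equation}
F(x,y)=\frac{[1-i\sgn(x-y)]\,u(x)u(y)}{[1-(1-i)q(x)][1-(1+i)q(y)]}.
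\end{equation}

\section{Discussions}

The exact drive is of the same type as the NcFT drive. By the bounds in the main result, its Fourier amplitude obeys $\sup_t\int|k|^n|\hat V(k,t)|dk<\infty$ for every $n\ge0$. A real $V$ is therefore a superposition of cosine lattices, as proposed for cold atoms and Josephson circuits~\cite{guopeano,huang}. A real error $\delta V$ changes $U(T)$ by at most $\int_0^T\sup_x|\delta V|dt$ in operator norm. In particular, the error from a wavenumber cutoff $k_f$ falls faster than any power of $1/k_f$.

Our result concerns a single lossless mode and a finite-dimensional target whose matrix is known classically. It makes no claim about the oracle complexity of many-body simulation~\cite{courtney}. A gate far from the identity, performed in one period, needs a drive that is not weak compared with the cavity frequency, and the waveform may jump at multiples of $T/2$. The final measurement needs a probe that does not resolve the levels within $\Pi$. All statements here are analytical, and we have not simulated the drive under hardware constraints. The smallest possible drive amplitude and the extension to several modes remain open.

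\onecolumngrid
\appendix

\section{General Theory}\label{app-general}

We call an operator \textit{upper} (\textit{lower}) if it is the identity plus a Hilbert-Schmidt operator whose kernel vanishes for $y<x$ (for $y>x$). The step function is $\theta$, and $\mathrm{Re}\,X=(X+X^\dagger)/2$. If $X$ is bounded and $\mathrm{Re}\,X\ge\gamma>0$, then $X$ and $X^\dagger$ are bounded below by $\gamma$, so $X$ is invertible with $\|X^{-1}\|\le1/\gamma$. For a bounded real or complex potential, $U(t)$ is the unique solution of the Duhamel equation $U(t)=R_t-i\int_0^tR_{t-t'}V(t')U(t')dt'$.

\subsection{Triangular factors}\label{app-factor}

Set $A=s-1$ and $\tilde A=s^{-1}-1$. Then $S-1$ and $S^{-1}-1$ have the kernels $u(x)Au^\dagger(y)$ and $u(x)\tilde Au^\dagger(y)$. Orthonormality gives $0\le q\le1$, $q(-\infty)=0$ and $q(+\infty)=1$, and we have $q'=u^\dagger u$.

We first show that $1+qA$, $1+Aq$ and their counterparts with $\tilde A$ have uniformly bounded inverses. In case (N), $\|A\|_2$ and $\|\tilde A\|_2$ are at most $b\equiv e^{1/4}-1<0.285$, so the inverses are bounded by $1/(1-b)$. In case (H), at most $r+1$ points are marked on the circle, so the widest gap is at least $2\pi/(r+1)$. The eigenphases of $s$ and the phase $0$ thus lie in an interval of length at most $\pi-\pi/(r+1)$. If $\alpha$ is its midpoint, both $\cos\alpha$ and $\mathrm{Re}(e^{-i\alpha}s)$ are at least $\sin[\pi/(2r+2)]\ge1/(r+1)$. Hence
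\begin{equation}
Z\equiv1+q^{1/2}Aq^{1/2}=(1-q)+q^{1/2}sq^{1/2}\quad\text{satisfies}\quad\mathrm{Re}(e^{-i\alpha}Z)\ge\frac1{r+1}.
\end{equation}
It follows that $(1+qA)^{-1}=1-q^{1/2}Z^{-1}q^{1/2}A$ and $(1+Aq)^{-1}=1-Aq^{1/2}Z^{-1}q^{1/2}$ have norms at most $2r+3$. Taking adjoints gives the same bound for $\tilde A=A^\dagger$. In both cases all derivatives of these inverses are bounded, so the components of $w$ and $\tilde w$ are Schwartz functions.

We now write down the Gohberg-Krein factorization~\cite{gohberg} of $S$. The matrix $B(x)=A[1+q(x)A]^{-1}=[1+Aq(x)]^{-1}A$ obeys
\begin{equation}\label{eq-ric}
B'=-Bu^\dagger uB,\qquad B(-\infty)=A.
\end{equation}
Define a lower operator $L$ and an upper operator $M$ by
\begin{equation}
(L-1)(x,y)=u(x)B(y)u^\dagger(y)\,\theta(x-y),\qquad(M-1)(x,y)=u(x)B(x)u^\dagger(y)\,\theta(y-x).
\end{equation}
With $m=\min(x,y)$, Eq.~(\ref{eq-ric}) gives
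\begin{equation}
(LM-1)(x,y)=u(x)\Big[B(m)+\int_{-\infty}^mBu^\dagger uB\,dz\Big]u^\dagger(y)=u(x)Au^\dagger(y),
\end{equation}
that is, $S=LM$. Similarly, $\int_x^yBu^\dagger uB\,dz=B(x)-B(y)$ shows that the upper operator with
\begin{equation}\label{eq-Minv}
(M^{-1}-1)(x,y)=-u(x)B(y)u^\dagger(y)\,\theta(y-x)
\end{equation}
is a left inverse of $M$. It is a two-sided inverse because $M-1$ is compact. Replacing $A$ by $\tilde A$ defines $\tilde B$, $\tilde L$ and $\tilde M$, with $S^{-1}=\tilde L\tilde M$.

The kernel (\ref{eq-F}) comes from the mixed product $M\tilde L$. Using $\int_x^\infty u^\dagger u\,dz=1-q(x)$, we obtain
\begin{equation}
(M\tilde L-1)(x,y)=
\begin{cases}
u(x)B(x)\big\{1+[1-q(y)]\tilde B(y)\big\}u^\dagger(y),&y>x,\\
u(x)\big\{1+B(x)[1-q(x)]\big\}\tilde B(y)u^\dagger(y),&y<x.
\end{cases}
\end{equation}
The two expressions in braces equal $s^{-1}[1+q(y)\tilde A]^{-1}$ and $[1+Aq(x)]^{-1}s$, respectively. Since $As^{-1}=1-s^{-1}$ and $s\tilde A=1-s$, this is precisely $F(x,y)$. We have therefore shown that
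\begin{equation}\label{eq-two}
1+F=M\tilde L,\qquad M^{-1}(1+F)=\tilde L,\qquad L(1+F)=S\tilde L=\tilde M^{-1}.
\end{equation}

Finally, there is a constant $\gamma>0$ such that
\begin{equation}\label{eq-coer}
\mathrm{Re}(1+F)\ge\gamma.
\end{equation}
In case (H), $\tilde B=B^\dagger$ and $\tilde L=M^\dagger$. Thus $F$ is Hermitian and $1+F=MM^\dagger\ge\|M^{-1}\|^{-2}$, where Eq.~(\ref{eq-Minv}) gives $\|M^{-1}\|\le1+\sqrt r\sup_x\|B\|\le1+2\sqrt r(2r+3)$. In case (N), orthonormality gives
\begin{equation}
\|M-1\|_2^2\le\int\|u(x)B(x)\|^2dx\le\frac{1}{(1-b)^2}\int\|u(x)A\|^2dx\le\frac{b^2}{(1-b)^2},
\end{equation}
and the same bound holds for $\|\tilde L-1\|_2^2\le\int\|\tilde B(y)u^\dagger(y)\|^2dy$. Hence $\|F\|\le(1-b)^{-2}-1<0.96$, and we may take $\gamma=0.04$.

\subsection{Driving potential}\label{app-pot}

\textit{Solvability.--}For fixed $(x,t)$, we work in $L^2(0,\infty)$ with the row $v(a)=F_t(x,x+a)$, the column $\tilde v(a)=F_t(x+a,x)$, and the operator $\cG$ for which $\cG-1$ has the kernel $F_t(x+a,x+a')$. Since $\cG$ is the compression to a half line of a unitary conjugate of $1+F$, Eq.~(\ref{eq-coer}) gives $\|\cG^{-1}\|\le1/\gamma$. Equation~(\ref{eq-GLM}) therefore has the unique solution $K_t(x,x+\cdot)=-v\cG^{-1}$ whenever $v\in L^2$.

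For every real $t$ this holds for almost all $x$, and we set $K_t(x,y)=0$ for $y<x$. Integration over $x$ gives $\|K_t\|_2\le\|F\|_2/\gamma$. In operator form, Eq.~(\ref{eq-GLM}) says that
\begin{equation}\label{eq-char}
1+K_t\ \text{is the only upper operator for which}\ (1+K_t)(1+F_t)\ \text{is lower}.
\end{equation}
If a second Hilbert-Schmidt operator $F'$ obeys Eq.~(\ref{eq-coer}) and has the solution $K_t'$, the resolvent identity gives
\begin{equation}\label{eq-lip}
\|K_t-K_t'\|_2\le\big(\gamma^{-1}+\gamma^{-2}\|F\|_2\big)\|F-F'\|_2.
\end{equation}

For $0<t<\pi$, the kernel of $R_t$ is, up to a phase that depends only on $t$,
\begin{equation}\label{eq-mehler}
R_t(x,x')=\frac{1}{\sqrt{2\pi\sin t}}\exp\Big[i\frac{(x^2+x'^2)\cos t-2xx'}{2\sin t}\Big].
\end{equation}
As $F(x,y)$ is integrable, $F_t(x,y)$ is then continuous. We show below that $v$ and $\tilde v$ lie in $L^2$ for every $x$. Setting $y=x$ in Eq.~(\ref{eq-GLM}) thus gives
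\begin{equation}\label{eq-Vexp}
V(x,t)=\partial_x\big[F_t(x,x)-v\cG^{-1}\tilde v\big].
\end{equation}
In case (H), $F_t$ and $\cG$ are Hermitian and $\tilde v=v^\dagger$, so $V$ is real.

\textit{Uniform bounds.--}The kernel $F$ jumps across the diagonal, and Eq.~(\ref{eq-mehler}) is singular at $t=0$ and $\pi$. We must show that $V$ nevertheless stays bounded. Write
\begin{equation}\label{eq-gpm}
F(x,y)=\sum_\pm g_\pm(x,y)\,\theta[\pm(y-x)],
\end{equation}
where $g_\pm=w(x)(1-s^{\mp1})\tilde w(y)$ are Schwartz functions on $\mathbb R^2$. In $F_t(x,x)=\iint R_t(x,x')F(x',y')R_t^*(x,y')dx'dy'$, we substitute $x'=X-\frac k2\sin t$ and $y'=X+\frac k2\sin t$. The Jacobian cancels the singular prefactor, leaving
\begin{equation}\label{eq-diag}
F_t(x,x)=\sum_\pm\int\frac{dk}{2\pi}e^{ikx}\,\theta(\pm k\sin t)\,\chi_\pm(k\cos t,k\sin t),
\end{equation}
where $\chi_\pm(k_x,k_p)=\int g_\pm(X-k_p/2,X+k_p/2)e^{-ik_xX}dX$ are again Schwartz functions. Every $x$ derivative of $F_t(x,x)$ is therefore bounded and square integrable, uniformly in $t$.

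In the second term of Eq.~(\ref{eq-Vexp}), $\partial_x$ acts only along the diagonal of $F_t$. From $R_t^\dagger\hat pR_t=\hat p\cos t-\hat x\sin t$, we have, in the sense of distributions,
\begin{equation}
(\partial_x+\partial_y)^nF_t=R_t(D_t^nF)R_t^\dagger,\qquad D_t=\cos t\,(\partial_x+\partial_y)-i(x-y)\sin t.
\end{equation}
The operator $D_t$ commutes with multiplication by any function of $x-y$, so it never differentiates the steps in Eq.~(\ref{eq-gpm}). Thus $D_t^nF$ has the form (\ref{eq-gpm}) with $g_\pm$ replaced by $D_t^ng_\pm$, and $C_n\equiv\sup_t\|D_t^nF\|_2$ is finite. Consequently,
\begin{equation}\label{eq-sob}
\int\|\partial_x^nv\|^2dx\le C_n^2,\qquad\int\|\partial_x^n\tilde v\|^2dx\le C_n^2,\qquad\sup_x\|\partial_x^n(\cG-1)\|\le C_n.
\end{equation}
The one-dimensional Sobolev inequality $\sup_x\|f\|^2\le\int(\|f\|^2+\|f'\|^2)dx$ holds for functions with values in a Hilbert space. It shows that $v$ and $\tilde v$ have smooth $L^2$-valued representatives with bounded derivatives. By continuity of $F_t(x,y)$, these agree with the actual row and column at every $x$. All derivatives of $\cG^{-1}$ are bounded as well, since $\partial_x\cG^{-1}=-\cG^{-1}(\partial_x\cG)\cG^{-1}$.

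By the product rule, every $x$ derivative of $v\cG^{-1}\tilde v$, and hence of $V$, is bounded and square integrable uniformly in $t$. The potential is also continuous in $t$ on $(0,\pi)$, by Eq.~(\ref{eq-diag}) and the Hilbert-Schmidt continuity of $R_t(D_t^nF)R_t^\dagger$. Each bound obtained is a polynomial in $r$, $1/\gamma$, the bounds on the matrix inverses in Appendix~\ref{app-factor}, and finitely many Schwartz seminorms of the $u_j$. Any fixed seminorm of a Fock state grows polynomially with its index. This proves the stated dependence on $r$.

\textit{Smoothing.--}Let $F^\epsilon$ be obtained from Eq.~(\ref{eq-gpm}) by replacing $\theta(y)$ with $\theta_\epsilon(y)=[1+\tanh(y/\epsilon)]/2$. Its kernel is a Schwartz function. Since $D_t^n$ is a trigonometric polynomial in $t$, dominated convergence gives $\sup_t\|D_t^n(F^\epsilon-F)\|_2\to0$ as $\epsilon\to0$. In particular, $F^\epsilon$ obeys Eq.~(\ref{eq-coer}) with $\gamma/2$ for small $\epsilon$, and it defines $K_t^\epsilon$ and $V^\epsilon$. All the above bounds hold uniformly in $\epsilon$, because $0\le\theta_\epsilon\le1$.

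Applying Eq.~(\ref{eq-sob}) to $F^\epsilon-F$ and using the resolvent identity, we see that the second term of Eq.~(\ref{eq-Vexp}) converges uniformly in $x$ and $t$. By Eq.~(\ref{eq-diag}) and dominated convergence, the first term converges uniformly in $x$ for each $t\in(0,\pi)$, with a bound independent of $t$. Together with Eq.~(\ref{eq-lip}), this yields
\begin{equation}\label{eq-conv}
\int_0^\pi\sup_x|V^\epsilon-V|\,dt\to0,\qquad\sup_{0\le t\le\pi}\|K_t^\epsilon-K_t\|_2\to0.
\end{equation}

\subsection{Dressed dynamics}\label{app-dress}

We now carry out the dressing argument~\cite{zs} for the smooth kernel $F^\epsilon$, omitting the index $\epsilon$. In this case $F_t$ is a smooth family of Schwartz kernels for all real $t$, so $v\cG^{-1}$ is a smooth $L^2$-valued function of $(x,t)$. Equation~(\ref{eq-GLM}) then shows that $K_t(x,y)$ is smooth for $y\ge x$. It also shows that $K_t$ and its derivatives decay rapidly in $y$, locally uniformly in $(x,t)$.

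Let $H_x$ and $H_y$ denote $H_0$ acting on the first and second argument of a kernel, and set $\cL=i\partial_t-H_x+H_y$. The free evolution of $F_t$ means that $\cL F_t=0$. For a smooth family $\varphi(x,t)$ of Schwartz functions, differentiation of $(K_t\varphi)(x)=\int_x^\infty K_t(x,y)\varphi(y)dy$ and two integrations by parts give
\begin{equation}
\partial_x^2(K_t\varphi)-K_t\varphi''=-2\frac{dK_t(x,x)}{dx}\varphi(x)+\int_x^\infty\big[(\partial_x^2-\partial_y^2)K_t\big]\varphi\,dy.
\end{equation}
With $V=-dK_t(x,x)/dx$, it follows that
\begin{equation}\label{eq-id}
(i\partial_t-H_0)K_t\varphi=(\cL K_t)\varphi+K_t(i\partial_t-H_0)\varphi+V\varphi,
\end{equation}
where the kernel $\cL K_t$ is likewise integrated over $y>x$.

We apply $\cL$ to Eq.~(\ref{eq-GLM}), use Eq.~(\ref{eq-id}) with $\varphi=F_t(\cdot,y)$, and subtract $V(x,t)$ times Eq.~(\ref{eq-GLM}). For $J=\cL K_t-V(x,t)K_t$, the result is
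\begin{equation}
J(x,y)+\int_x^\infty J(x,z)F_t(z,y)dz=0,\qquad y\ge x.
\end{equation}
Since $\cG$ is invertible, $J=0$. Taking now $\varphi=R_t\varphi_0$ in Eq.~(\ref{eq-id}), with $\varphi_0$ a Schwartz function, we find that $\psi=(1+K_t)R_t\varphi_0$ satisfies $i\partial_t\psi=(H_0+V)\psi$ pointwise.

This solution is continuous in $t$ with values in $L^2$, by Eq.~(\ref{eq-lip}). For smooth, compactly supported $\phi$, it obeys
\begin{equation}
\langle\phi|\psi(t)\rangle-\langle\phi|\psi(0)\rangle=-i\int_0^t\big(\langle H_0\phi|\psi\rangle+\langle\phi|V\psi\rangle\big)dt'.
\end{equation}
Such $\phi$ form a core for $H_0$, so the identity extends to Fock states, for which it is equivalent to the Duhamel equation. Thus $\psi(t)=U(t)\psi(0)$. Since Schwartz functions are dense, we obtain $U^\epsilon(t)(1+K_0^\epsilon)=(1+K_t^\epsilon)R_t$, with the index restored.

If $V_{\max}$ bounds both $|V|$ and $|V^\epsilon|$, the Duhamel formula gives $\|U^\epsilon(t)-U(t)\|\le e^{\pi V_{\max}}\int_0^\pi\sup_x|V^\epsilon-V|dt'$. By Eq.~(\ref{eq-conv}), we may let $\epsilon\to0$ and conclude, for the original kernel (\ref{eq-F}), that
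\begin{equation}\label{eq-inter}
U(t)(1+K_0)=(1+K_t)R_t,\qquad0\le t\le\pi.
\end{equation}

\subsection{Floquet dynamics}

It remains to identify $K_t$ at the two end points. At $t=0$, the operator $M^{-1}$ is upper, and $M^{-1}(1+F)=\tilde L$ is lower by Eq.~(\ref{eq-two}). The characterization (\ref{eq-char}) gives $1+K_0=M^{-1}$.

At $t=\pi$ we have $F_\pi=\cP F\cP$. The operator $\cP L\cP$ is upper, and $\cP L\cP(1+F_\pi)=\cP\tilde M^{-1}\cP$ is lower. Hence $1+K_\pi=\cP L\cP$, and Eq.~(\ref{eq-inter}) gives
\begin{equation}
U(\pi)=(\cP L\cP)\,\cP\,M=\cP S.
\end{equation}
The Hamiltonian in the second half period is the parity conjugate of that in the first, so its propagator is $\cP U(\pi)\cP=S\cP$. Therefore
\begin{equation}
U(T)=(S\cP)(\cP S)=S^2=e^{-iH_TT},
\end{equation}
which completes the proof of the main result.

\section{Applications to Cavity NH Hamiltonians}

\subsection{Weak-driving limit}\label{app-rwa}

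For small $h$, both cases give $s=e^{-i\pi h}$. Then $g_\pm=\mp i\pi\,u(x)hu^\dagger(y)+O(\|h\|^2)$ in every Schwartz seminorm, so that $\chi_\pm=\mp i\pi f_T+O(\|h\|^2)$. The second term of Eq.~(\ref{eq-Vexp}) is $O(\|h\|^2)$ by Eq.~(\ref{eq-sob}). Differentiating Eq.~(\ref{eq-diag}) multiplies $f_T$ by $ik(-i\pi\sgn k)/2\pi=|k|/2$, which gives Eq.~(\ref{eq-ncft}) for $0<t<\pi$. The substitution $k\to-k$ extends it to the mirrored half period.

\subsection{Success probability}\label{app-bound}

Let $E_m$ be the Kraus operators of the accepted branch of a protocol, restricted to inputs in the range of $\Pi$. Exactness means that $E_m|\psi\rangle$ is a multiple of $\cU|\psi\rangle$ for all $m$ and $|\psi\rangle$. As $\cU=e^{-iH_T\tau}$ is invertible, every vector is an eigenvector of $\cU^{-1}E_m$, so $E_m=\zeta_m\cU$ with scalars $\zeta_m$. The condition $\sum_mE_m^\dagger E_m\le1$ gives $\sum_m|\zeta_m|^2\le\|\cU\|^{-2}$. This is the bound (\ref{eq-Popt}).

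Next, $d\|\cU\psi\|^2/d\tau=-2\langle\cU\psi|H_I|\cU\psi\rangle\le2\mu\|\cU\psi\|^2$, so $\|\cU\|\le e^{\mu\tau}$. Let $\mu_0$ be the largest imaginary part of an eigenvalue of $H_T$, with normalized eigenvector $|\phi\rangle$. Then $\mu_0=-\langle\phi|H_I|\phi\rangle\le\mu$. Equality forces $|\phi\rangle$ to be an eigenvector of $H_I$, and hence also of $H_R$. By the Jordan decomposition, $\|\cU\|\le C(1+\tau)^{d-1}e^{\mu_0\tau}$. Without a common eigenvector, the factor in Eq.~(\ref{eq-PSFE}) thus decays at the rate $2(\mu-\mu_0)>0$.

For a strictly periodic waveform, we use the dilation of Egerv\'ary~\cite{egervary}. Divide the $N(d-1)$ Fock levels above the target subspace into $N$ consecutive blocks of $d-1$ levels. Let $Y$ shift these blocks cyclically, leaving all other levels fixed, and synthesize $YW_1$ by case (H). The gate $W_1$ couples the target subspace only to the first block. By induction, the amplitude that has left the target subspace before step $n\le N$ lies in blocks $2,\dots,n$, so the first block is empty at the start of each step. Therefore
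\begin{equation}
\Pi(YW_1)^n\Pi=\cU_1^n/\|\cU_1\|^n,\qquad n\le N,
\end{equation}
where $\cU_1$ is the $d\times d$ matrix $e^{-iH_TT}$. Since $\|\cU_1\|\le e^{\mu T}\le e^{\bar cT}$, a single measurement after $n$ periods succeeds with probability at least $P_{\rm SFE}$.

\subsection{Example}\label{app-example}

The Hamiltonian (\ref{eq-ex}) has $H_T^2=E^2$, $\Tr H_T=0$ and $\mu=\beta\Gamma$. Thus $\cU=\cos(E\tau)-iH_T\sin(E\tau)/E$ and $\det\cU=1$. The numbers $\cos(E\tau)$ and $\sin(E\tau)/E$ are real for every $\Gamma$, which gives
\begin{equation}
\|\cU|0\rangle\|^2=\|\cU|1\rangle\|^2=\cos^2(E\tau)+\beta^2(1+\Gamma^2)\frac{\sin^2(E\tau)}{E^2}=1+2z^2.
\end{equation}
Equation~(\ref{eq-exsfe}) now follows from Eq.~(\ref{eq-PSFE}).

The singular values of $\cU$ are $\nu=\|\cU\|$ and $1/\nu$, with $\nu^2+\nu^{-2}=\Tr\cU^\dagger\cU=2+4z^2$. Hence $\nu=z+\sqrt{1+z^2}$. For the vacuum input, $P_{\rm opt}=(\nu^2+\nu^{-2})/2\nu^2$, which is Eq.~(\ref{eq-exopt}). For an arbitrary input, $P_{\rm opt}\ge\nu^{-4}$. If $\Gamma<1$, then $z\le\Gamma/\sqrt{1-\Gamma^2}$ and $\nu^2\le(1+\Gamma)/(1-\Gamma)$, which gives the time-independent bound stated in the main text.

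\end{document}
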